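\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\mathit{up}}
\newcommand{\dn}{\mathit{down}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\fun}{\mathit{functions}}
\title{Cliquewidth and Treewidth of Boolean Circuits:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Razgon and Petke proved that a Boolean circuit with $n$ gates and cliquewidth $k$ can be simulated by a circuit with at most $4n$ gates and treewidth at most $18k+2$. We give a short, self-contained proof, which yields $3n$ gates and treewidth less than $16k$ within the same runtime. The idea is to add gates at only a few nodes of the clique decomposition, fewer than $n/(2k)$. We can then afford to give all labels at these nodes the same four gates, and every gate lies in at most two bags.

The construction also shortens the application to knowledge compilation. It leads directly to a Decomposable Negation Normal Form ({\sc dnnf}) of size $O(2^{16k}n)$.
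\end{abstract}

\section{Introduction}
Graphs of bounded cliquewidth can have arbitrarily large treewidth, as complete graphs show. Razgon and Petke \cite{RP} discovered that this gap closes when the graphs are Boolean circuits and only the computed functions have to be preserved. They transform a circuit with $n$ gates and cliquewidth $k$ into one with at most $4n$ gates and treewidth at most $18k+2$. Given a clique decomposition, they construct the new circuit and a tree decomposition with at most $2n$ bags in time $O(k^2n)$.\footnote{The statement of Theorem 1 in \cite{RP} introduces $n$ as the number of variables, but in its proof $n$ is the number of gates. We follow the proof.}

In this paper we give a simpler proof of this theorem, with slightly better bounds. The proof in \cite{RP} adds gates whenever two labels merge, so it can spend only three gates each time. It passes to a special kind of decomposition, splits the labels by gate type, and uses a gadget for negations. It then establishes correctness by nine lemmas on the paths and gates of the new circuit, and bounds the treewidth through an auxiliary graph.

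We do not follow individual merges. Instead, we cut the given decomposition into pieces at fewer than $n/(2k)$ nodes and spend up to $4k$ gates on each cut. The size bound is the product of these two numbers, and the pieces become the bags. No splitting of labels and no gadget is needed. Correctness comes from one lemma, which says that certain sets of gates are disjoint unions of others. The only other lemma is the greedy choice of the cuts.

In our tree decomposition, each gate lies in one bag together with \emph{all} its inputs. Hence the usual dynamic programming compiles the circuit into a {\sc dnnf} of size $O(2^{16k}n)$. The bound obtained in \cite{RP}, by way of incidence graphs of {\sc cnf}s, is $O(9^{18k}k^2n)$.

\section{Related Work}
The closest work is \cite{RP}, which answers a question of Jha and Suciu \cite{JS} and contains the only earlier proof of the theorem known to us. We use none of its statements, but we keep its basic idea: the conjunction and the disjunction of a label are sent up the decomposition, and the inputs shared by a label are sent down. Greedy division of a binary tree into pieces of comparable size is a standard device; see, for example, Frederickson \cite{Fred}. Our contribution is to combine the two so that most of the original analysis becomes unnecessary.

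Gurski and Wanke \cite{GW} showed that graphs of bounded cliquewidth without large complete bipartite subgraphs have bounded treewidth. Routing such subgraphs through auxiliary vertices also underlies twin-decompositions \cite{TW3} and DAG compression \cite{BMT}. Translations from cliquewidth to treewidth have been studied for reductions between problems by Iwata and Yoshida \cite{IY}, and for {\sc cnf} encodings by Mengel and Wallon \cite{MW}.

The {\sc dnnf} language and its compilation along a tree are due to Darwiche \cite{Dar}. Circuits of small treewidth are now known to compile into more restrictive languages as well \cite{BS,ACMS,TDD}, and these results can be applied to the circuit built here.

\section{Preliminaries}
A \emph{circuit} $F$ is a DAG whose vertices are called \emph{gates} and whose arcs are called \emph{wires}. Gates without in-neighbors carry distinct variables or constants. Every other gate is an {\sc and} or {\sc or} gate with any positive number of in-neighbors, or a {\sc not} gate with exactly one. The in-neighbors of a gate are its \emph{inputs}. We write $|F|$ for the number of gates and $\fun(F)$ for the set of functions they compute. A wire from or to a \emph{set} of gates means a wire from or to some member of the set.

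A \emph{tree decomposition} of $F$ assigns a set of gates, called a \emph{bag}, to each node of a tree. The two ends of each wire must share a bag, and the bags containing any given gate must form a non-empty subtree. Its \emph{width} is the largest size of a bag minus one. The \emph{treewidth} of $F$ is the least possible width.

A \emph{clique decomposition of width $k$} (see \cite{CO}) is a rooted tree $T$ in which each node $t$ carries a directed graph $G_t$, whose vertex set $V_t$ is labeled with numbers from $\{1,\dots,k\}$. There are four kinds of nodes.
\begin{itemize}
\item A {\bf leaf} carries a single vertex.
\item A {\bf union} has two children and carries the disjoint union of their graphs.
\item A {\bf relabeling} $\rho_{i,j}$, where $i\neq j$, has one child and changes label $i$ to $j$.
\item A {\bf join} $\eta_{i,j}$, where $i\neq j$, has one child and adds all missing arcs from vertices labeled $i$ to vertices labeled $j$.
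\end{itemize}
The addition of a new vertex, a separate operation in \cite{RP}, is a union with a leaf. We call $T$ a decomposition of $F$ if its root carries the DAG of $F$, and we then identify the leaves with the gates. The \emph{cliquewidth} of $F$ is the least $k$ for which such a $T$ exists. The number of nodes of $T$ is denoted by $|T|$.

The labels of $G_t$ partition $V_t$ into at most $k$ non-empty sets, the \emph{classes} of $t$. They have two well-known properties.
\begin{description}
\item[(C1)] Each class of $t$ is contained in a class of every ancestor of $t$.
\item[(C2)] Gates in the same class of $t$ have the same in-neighbors and the same out-neighbors outside $V_t$.
\end{description}
The first holds because no operation separates equally labeled vertices. The second follows because every wire with exactly one end in $V_t$ is added by a join above $t$, and a join sees only the labels.

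\section{From a clique decomposition to a tree decomposition}
This section proves the theorem of Razgon and Petke in the following form.

\begin{theorem}\label{main}
For every circuit $F$ with $n$ gates and cliquewidth $k$, there is a circuit $F^*$ of treewidth less than $16k$ with $|F^*|\le 3n$ and $\fun(F)\subseteq\fun(F^*)$. Given $F$ and a clique decomposition $T$ of width $k$, one can construct $F^*$, together with a tree decomposition of width less than $16k$ with at most $n$ bags, in time $O(k^2n+|T|)$.
\end{theorem}

The term $|T|$ is the cost of reading the input, and it matters only if $T$ is padded with useless operations. Without them $|T|=O(k^2n)$, as shown in the appendix. (The runtime analysis in \cite{RP} works with a decomposition that has $O(kn)$ nodes.)

To see the idea, consider a class $C$ of a node $t$. By (C2), a gate outside $V_t$ reads either all of $C$ or none of it, so it needs only the conjunction or the disjunction of $C$. Likewise, all gates of $C$ read the same set of gates outside $V_t$, so they need only the conjunction or the disjunction of that set. Thus $4k$ new gates can carry everything that passes between $V_t$ and the rest of the circuit. Placing them at every node would cost too many gates, so we first select the nodes.

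Assume that $n\ge2$, since otherwise we can take $F^*=F$. We select some nodes of $T$, other than the root and the leaves, and call them \emph{checkpoints}. The root, the checkpoints and the leaves form a tree $K$, in which the parent of a node is its nearest proper ancestor among them. Give each leaf \emph{weight} $1$ and each checkpoint weight $4k$.

\begin{lemma}\label{cut}
One can select fewer than $n/(2k)$ checkpoints so that the children of each node of $K$ have total weight at most $12k$.
\end{lemma}

{\bf Proof.}
We traverse $T$ from the leaves to the root and give each node a \emph{load}. A leaf has load $1$. For any other node $t$, let $\sigma(t)$ be the sum of the loads of its children in $T$. If $\sigma(t)>6k$ and $t$ is not the root, we make $t$ a checkpoint and give it load $4k$. Otherwise its load is $\sigma(t)$.

By induction, $\sigma(t)$ is the total weight of the topmost nodes of $K$ strictly below $t$. If $t$ belongs to $K$, these are its children in $K$. A node of $T$ has at most two children, each of load at most $6k$, so $\sigma(t)\le12k$. Finally, the leaves supply a total load of $n$, each checkpoint removes more than $2k$ of it, and the load left at the root is positive. Hence there are fewer than $n/(2k)$ checkpoints.
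$\blacksquare$

\medskip
Fix these checkpoints. Except in the appendix, the words parent, child and sibling now refer to $K$. For each non-root node $t$ of $K$ and each class $C$ of $t$, we introduce two symbols, called the \emph{signals} of $C$ at $t$. Each signal $x$ has a set $\supp(x)$ of gates of $F$, called its \emph{support}, and a set of other signals, called its \emph{parts}.
\begin{itemize}
\item {\bf The signal $\up(t,C)$.} Its support is $C$. Its parts are the signals $\up(s,D)$ such that $s$ is a child of $t$ and $D\subseteq C$.
\item {\bf The signal $\dn(t,C)$.} Its support consists of the gates outside $V_t$ that have a wire to $C$. Its parts are the signals $\up(s,D)$ such that $s$ is a sibling of $t$ and $F$ has a wire from $D$ to $C$. If the parent $p$ of $t$ is not the root, there is one more part, $\dn(p,C')$, where $C'$ is the class of $p$ containing $C$.
\end{itemize}
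A leaf $g$ has the single class $\{g\}$, and we abbreviate its signals to $\up(g)$ and $\dn(g)$. The support of $\dn(g)$ is the set of inputs of $g$ in $F$. A signal is \emph{non-empty} if its support is.

The circuit $F^*$ is defined as follows.
\begin{itemize}
\item {\bf Gates.} Keep the gates of $F$, which we call \emph{original}, and delete all wires. For each non-empty signal $x$ at a checkpoint, add an {\sc and} gate $x^\wedge$ and an {\sc or} gate $x^\vee$. For $x=\up(g)$, let both $x^\wedge$ and $x^\vee$ denote $g$ itself.
\item {\bf Wires into new gates.} The inputs of a new gate $x^\circ$, where $\circ\in\{\wedge,\vee\}$, are the gates $y^\circ$ for all non-empty parts $y$ of $x$.
\item {\bf Wires into original gates.} The inputs of an original gate $g$ are the gates $y^\circ$ for all non-empty parts $y$ of $\dn(g)$. Here $\circ$ is $\wedge$ if $g$ is an {\sc and} gate, and $\vee$ otherwise.
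\end{itemize}

The next two statements are proved in Sections \ref{secfun} and \ref{secwidth}.

\begin{theorem}\label{same}
$F^*$ is a circuit, and each original gate computes the same function in $F^*$ as in $F$.
\end{theorem}

\begin{theorem}\label{width}
$F^*$ has a tree decomposition with at most $n$ bags, each of size at most $16k$. Every gate lies in at most two bags, one of which contains all its inputs.
\end{theorem}

{\bf Proof of Theorem \ref{main}.}
We added at most $4k$ gates at each of fewer than $n/(2k)$ checkpoints, so $|F^*|\le3n$. Theorem \ref{same} gives $\fun(F)\subseteq\fun(F^*)$, and Theorem \ref{width} gives the tree decomposition. The runtime is verified in the appendix.
$\blacksquare$

\subsection{Proof of Theorem \ref{same}}\label{secfun}

\begin{lemma}\label{parts}
The support of every signal, except the signals $\up(g)$ of the leaves, is the disjoint union of the supports of its parts.
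\end{lemma}

{\bf Proof.}
If $t$ is a checkpoint, the classes of its children partition $V_t$, and by (C1) each of them lies in one class of $t$. This proves the claim for $\up(t,C)$.

Now consider $\dn(t,C)$. Let $p$ be the parent of $t$, and let $C'$ be the class of $p$ containing $C$. By (C2) for $p$, a gate outside $V_p$ has a wire to $C$ if and only if it has a wire to $C'$. This accounts for the part $\dn(p,C')$; if $p$ is the root, there are no gates outside $V_p$. The remaining gates outside $V_t$ are partitioned by the classes $D$ of the siblings $s$ of $t$. Since $C$ lies outside $V_s$, property (C2) for $s$ shows that either all gates of $D$ have a wire to $C$ or none does. The former happens exactly when $\up(s,D)$ is a part.
$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{same}.}
By Lemma \ref{parts}, variables and constants receive no inputs, and each {\sc and} or {\sc or} gate receives at least one. Each {\sc not} gate receives exactly one, because a singleton is the disjoint union of exactly one non-empty set.

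Next we order the gates. List the $\up$ signals from the leaves to the root, and then the $\dn$ signals from the root to the leaves. In this list every signal follows its parts. Take a topological order of $F$, and insert each new gate $x^\circ$ into the gap just after the last gate of $\supp(x)$. Within one gap, order the new gates according to the list. If $y$ is a non-empty part of $x$, then $\supp(y)\subseteq\supp(x)$ and $y$ is listed before $x$, so $y^\circ$ precedes $x^\circ$. If $y$ is a non-empty part of $\dn(g)$, then all of $\supp(y)$ precedes $g$, and hence so does $y^\circ$. Thus every wire goes forward, and $F^*$ is a circuit.

Let $f_g$ be the function computed by $g$ in $F$. We show by induction along this order that in $F^*$ each original gate $g$ computes $f_g$, and that
\[
x^\wedge \text{ computes } \bigwedge_{u\in\supp(x)} f_u,
\qquad
x^\vee \text{ computes } \bigvee_{u\in\supp(x)} f_u .
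\]
For $x=\up(g)$ these claims coincide. For variables and constants there is nothing to prove, and for a new gate the induction step is Lemma \ref{parts}. For an original {\sc and} or {\sc or} gate $g$, the lemma applied to $\dn(g)$ shows that $g$ computes the conjunction or disjunction, respectively, of $f_u$ over its inputs $u$ in $F$. This is $f_g$. Finally, let $g$ be a {\sc not} gate with input $u$ in $F$. Its input in $F^*$ is a gate $y^\vee$ with $\supp(y)=\{u\}$, so $g$ computes $\neg f_u=f_g$.
$\blacksquare$

\subsection{Proof of Theorem \ref{width}}\label{secwidth}
Say that a leaf \emph{owns} its original gate, a checkpoint owns the gates added for its signals, and the root owns nothing. A leaf or checkpoint owns at most as many gates as its weight. The root and the checkpoints form a subtree of $K$ with at most $n$ nodes. For each of these nodes $p$, let the bag $B(p)$ consist of the gates owned by $p$ or by a child of $p$. By Lemma \ref{cut}, $|B(p)|\le4k+12k=16k$.

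Consider a gate owned by a node $t$ with parent $p$. It lies in $B(p)$, in the adjacent bag $B(t)$ if $t$ is a checkpoint, and in no other bag. If it is a new gate of an $\up$ signal, its inputs are owned by children of $t$, so they all lie in $B(t)$. Otherwise its inputs are owned by $p$ or by siblings of $t$, so they all lie in $B(p)$.
$\blacksquare$

\section{Application to knowledge compilation}
A {\sc dnnf} is a circuit in which only variables are negated and no variable has paths to two different inputs of the same {\sc and} gate. Its size is the number of its gates and wires. The last sentence of Theorem \ref{width} lets us apply Darwiche's method \cite{Dar} directly to Tseitin's gate constraints \cite{Tse}.

\begin{theorem}\label{dnnf}
A single-output circuit $F$ with $n$ gates and cliquewidth $k$ has an equivalent {\sc dnnf} of size $O(2^{16k}n)$. Given a clique decomposition $T$ of width $k$, it can be constructed in time $O(2^{16k}kn+|T|)$.
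\end{theorem}

{\bf Proof.}
Consider assignments of truth values to the gates of $F^*$. For each gate other than a variable, require that its value is the one it computes from the values of its inputs. Require also that the output gate of $F$ is true. An assignment to the variables satisfies $F$ exactly when it extends to one that meets all these constraints. By Theorem \ref{width}, we can attach each constraint to a bag containing all the gates it mentions. Call an assignment to a bag \emph{good} if it meets the constraints attached there.

For each non-leaf node $p$ of $K$ and each assignment $\alpha$ to the gates owned by $p$, define
\[
N(p,\alpha)=\bigvee_{\beta}\Big(L(\beta)\wedge\bigwedge_{s}N(s,\beta_s)\Big).
\]
Here $\beta$ ranges over the good assignments to $B(p)$ that extend $\alpha$, and $L(\beta)$ is the conjunction of the literals that $\beta$ makes true on the variables in $B(p)$. The node $s$ ranges over the checkpoints among the children of $p$, and $\beta_s$ is the restriction of $\beta$ to the gates owned by $s$. Empty conjunctions and disjunctions are constants.

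The subtrees at different children $s$ own disjoint sets of gates, and each of these sets meets $B(p)$ only in the gates owned by $s$. Hence, by induction, $N(p,\alpha)$ is a {\sc dnnf} over the variables in $V_p$, and it is true exactly when their values and $\alpha$ extend to an assignment that is good on $B(p)$ and on all bags below it. At the root, where $\alpha$ is empty, we obtain a {\sc dnnf} equivalent to $F$.

Each of the at most $2^{16k}$ assignments to $B(p)$ extends just one $\alpha$. It contributes $O(|B(p)|)$ to the size and is tested in time $O(k|B(p)|)$. The bounds follow because $\sum_p|B(p)|\le2|F^*|\le6n$.
$\blacksquare$

\section{Discussion}
In our proof the number of new gates is controlled only by the spacing of the checkpoints, so size can be traded for width. If the threshold $6k$ in the proof of Lemma \ref{cut} is replaced by any $q>4k$, there are fewer than $n/(q-4k)$ checkpoints and the bags have size at most $2q+4k$. Taking $q=4k+4k/\varepsilon$ gives, for every $\varepsilon>0$, a circuit with at most $(1+\varepsilon)n$ gates and treewidth less than $(12+8/\varepsilon)k$. Theorem \ref{main} is the case $\varepsilon=2$. We do not know the best possible trade-off.

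Razgon and Petke also ask how the treewidth of a Boolean function relates to its rankwidth. Our argument does not settle this, since it pays for every class, and a cut of rank $r$ can require exponentially many classes in $r$.

\appendix
\section{Runtime for Theorem \ref{main}}
The decomposition is given as a tree of operations, with the type of each gate recorded at its leaf. We represent a class by its node and its label. The algorithm never lists a support or the wires of $F$.

\subsection{Removing useless relabelings}
If label $i$ does not occur at the child of a node $\rho_{i,j}$, we delete that node. If $i$ occurs but $j$ does not, we delete the node and exchange the names $i$ and $j$ everywhere below it. Two passes perform all these changes: an upward pass finds which labels occur, and a downward pass carries the accumulated permutation of names. Both take time $O(1)$ at a node with one child and $O(k)$ at any other node.

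Each remaining relabeling merges two classes, and classes never split, so fewer than $n$ relabelings remain. Thus only $O(n)$ nodes are not joins, and it suffices to spend time $O(1)$ per join and $O(k^2)$ per other node or checkpoint. Note also that if every join adds a wire, then at most $k^2$ joins are consecutive. This gives the bound $|T|=O(k^2n)$ mentioned after Theorem \ref{main}.

\subsection{Computing the parts}
{\bf Upward pass.} Select the checkpoints as in Lemma \ref{cut}. For a non-leaf node $z$ of $T$, call the classes of the topmost nodes of $K$ strictly below $z$ the \emph{atoms} of $z$. There are at most $\sigma(z)\le12k$ of them, and by (C1) each has a single label in $G_z$. We carry the list of atoms and their labels upward, and store a copy at each union and each node of $K$. A union concatenates two lists, a relabeling updates the labels, and a join changes nothing. A leaf or checkpoint passes on the list of its own classes. The stored lists give all inclusions between the classes of a node of $K$ and those of its parent in $K$.

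\medskip
\noindent{\bf Downward pass.} Define a $k\times k$ Boolean matrix $R_z$ by setting $R_z(a,b)=1$ if the operations strictly above $z$ would add an arc from a vertex labeled $a$ in $G_z$ to one labeled $b$ in $G_z$. At the root this matrix is zero. To move down from a union, copy it. To move down from $\eta_{i,j}$, set the entry $(i,j)$ to $1$ in place. To move down from $\rho_{i,j}$, use the matrix with entries $R_z(r(a),r(b))$, where $r$ sends $i$ to $j$ and fixes the other labels.

Let $D$ and $C$ be classes of two siblings in $K$, and let $z$ be the lowest common ancestor of these siblings in $T$. Then $z$ is a union, and $D$ and $C$ are atoms of $z$ that come from its two different sides. So $G_z$ has no arcs between them, and $F$ has a wire from $D$ to $C$ exactly when the entry of $R_z$ at their labels is $1$. Each union handles $O(k^2)$ such pairs.

\medskip
\noindent{\bf Output.} We now know the parts of every signal. All $\up$ signals are non-empty, and by Lemma \ref{parts} a $\dn$ signal is non-empty exactly when one of its parts is. A pass down $K$ therefore finds the non-empty signals and writes out the gates, wires and bags, in time $O(k^2)$ per bag. The total time is $O(k^2n+|T|)$.
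\end{document}
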